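\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Diff}{Diff}
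\DeclareMathOperator*{\colim}{colim}

\title{Uniqueness of smooth extensions for arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke and Schick proved that a rationally even cohomology theory, subject to a size condition on its coefficients, has only one smooth extension with integration. We show that on compact manifolds the extension is unique up to isomorphism for every spectrum. On the category of all manifolds this remains true if the coefficient groups are countable or have finite rank, but it fails for a spectrum with two homotopy groups of cardinality $\aleph_1$. The isomorphism is unique exactly when, of any two consecutive coefficient groups, at least one is torsion. The flat theory is always canonically isomorphic to the theory with $\R/\Z$-coefficients.
\end{abstract}

\tableofcontents

\section{Axioms and results}

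A smooth, or differential, extension $\hat E$ of a cohomology theory $E$ adds geometric data to the classes in $E^*(M)$, much as a connection does to a line bundle. Such extensions are built sometimes from geometric cycles and sometimes by homotopy theory, and one wants to know that the outcomes agree. Bunke and Schick \cite{BS} gave axioms and proved that they characterize $\hat E$ if $E$ is rationally even and its coefficients are not too large. They left open whether rational evenness matters. In this paper we determine the role of both hypotheses.

We begin with their definitions. Manifolds are second countable and finite-dimensional, and they may have a boundary. Throughout, $\cM$ is either the category of all manifolds or that of compact manifolds. Let $E$ be represented by a spectrum $\bE$, and put $E^m:=\pi_{-m}\bE$ and $V:=E^*\otimes\R$. We write $\Omega^*(M,V)$ for the forms which are locally finite sums $\sum\omega_j\otimes v_j$ with $v_j\in V$, graded by total degree. The cohomology of this complex is $H^*(M;V)=E\R^*(M)$, and $\bE\to\bE\R$ induces $\ch\colon E^*(M)\to H^*(M;V)$.

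\begin{defn}
A \textbf{smooth extension} of $E$ is a contravariant functor $\hat E$ from $\cM$ to graded abelian groups with natural homomorphisms
$$R\colon\hat E^*\to\Omega^*_{cl}(-,V),\qquad I\colon\hat E^*\to E^*,\qquad a\colon\Omega^{*-1}(-,V)/\im(d)\to\hat E^*$$
such that $R\circ a=d$, the form $R(\hat x)$ represents $\ch(I(\hat x))$, and
$$E^{*-1}(M)\xrightarrow{\ch}\Omega^{*-1}(M,V)/\im(d)\xrightarrow{a}\hat E^*(M)\xrightarrow{I}E^*(M)\to0$$
is exact. An \textbf{isomorphism} of smooth extensions is a natural additive isomorphism $\Phi\colon\hat E\to\hat E'$ with $R'\Phi=R$, $I'\Phi=I$ and $\Phi a=a'$.
\end{defn}

Let $S^1=\R/\Z$. We write $p\colon S^1\times M\to M$ for the projection, $i\colon M\to S^1\times M$ for the inclusion at $0$, and $\nu$ for the reflection $(t,m)\mapsto(-t,m)$. Integration of forms over $S^1$ is normalized by $\int p^*\omega\wedge dt=\omega$, so that it commutes with $d$. The map $\int\colon E^{*+1}(S^1\times M)\to E^*(M)$ is zero on $\im(p^*)$ and is the inverse of the suspension isomorphism on $\ker(i^*)$. Signs are fixed so that $\ch$ commutes with $\int$.

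\begin{defn}\label{def:int}
An \textbf{integration} on $\hat E$ is a natural homomorphism $\int\colon\hat E^{*+1}(S^1\times M)\to\hat E^*(M)$ such that
\begin{enumerate}
\item $\int$ commutes with $R$, $I$ and $a$,
\item $\int\circ\, p^*=0$,
\item $\int\circ\,\nu^*=-\int$.
\end{enumerate}
Isomorphisms of extensions with integration are required to commute with $\int$.
\end{defn}

\begin{defn}
Let $E$ be a multiplicative theory. A smooth extension is \textbf{multiplicative} if it takes values in graded commutative rings, $R$ and $I$ are ring homomorphisms, and $a(\alpha)\cup\hat x=a(\alpha\wedge R(\hat x))$.
\end{defn}

The first smooth extension was that of integral cohomology, due to Cheeger and Simons \cite{ChS}. Hopkins and Singer \cite{HS} constructed one for every spectrum. Simons and Sullivan \cite{SS} characterized the Cheeger--Simons theory by its character diagram, and asked for a similar characterization of generalized theories, possibly using further axioms.

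The theorem of Bunke and Schick \cite[Thm.~3.10]{BS}, which develops ideas of M.~Wiethaup, gives a unique isomorphism between any two extensions with integration if $E$ is \emph{rationally even}, that is, if $E^m$ is torsion for all odd $m$. It also assumes that the groups $E^m$ are countable. On compact manifolds it assumes, in the improved form \cite[Thm.~2.1]{BSc}, that they are finitely generated. The integration cannot be omitted, even for $K$-theory \cite[Thm.~6.2]{BS}. The approach through the character diagram was continued by Stimpson \cite{St}, Mata \cite{Ma} and Hu \cite{Hu}; Hu proved that the diagram determines even differential $K$-theory. Upmeier \cite{Up} attached symmetric monoidal groupoids to a smooth extension and proved that these are unique up to equivalence. Bunke and Gepner \cite[\S1]{BG} point out that the uniqueness theorem does not cover the algebraic $K$-theory of number rings.

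To state our results we put
$$\Lambda^m:=\Hom(E^m,E^{m-1}\otimes\Q).$$

\begin{theorem}[Thm.~\ref{thm:iso}]\label{A}
Let $\bE$ be any spectrum, and let $\hat E$ and $\hat E'$ be smooth extensions of $E$ with integration.
\begin{enumerate}
\item If they are defined on compact manifolds, then they are isomorphic.
\item If they are defined on all manifolds, then they are isomorphic provided that all $E^m$ are countable, or that all $\Lambda^m$ are countable. The latter holds if each $V^m$ is finite-dimensional.
\end{enumerate}
\end{theorem}

The second part does need a hypothesis.

\begin{theorem}[Thm.~\ref{thm:exotic}]\label{B}
There are torsion-free abelian groups $A$ and $B$ of cardinality $\aleph_1$ such that $HA\vee\Sigma HB$ has infinitely many pairwise non-isomorphic smooth extensions with integration on the category of all manifolds.
\end{theorem}

Call $E$ \textbf{rationally sparse} if all $\Lambda^m$ vanish. This means that for each $m$ at least one of $E^m$ and $E^{m-1}$ is torsion. Rationally even theories are rationally sparse. The next two theorems hold for both choices of $\cM$ and for coefficients of any size.

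\begin{theorem}[Thm.~\ref{thm:rigid}]\label{C}
If $E$ is rationally sparse, then there is exactly one isomorphism between any two smooth extensions with integration. If it is not, then every smooth extension with integration has uncountably many automorphisms.
\end{theorem}

For example, let $\mathcal O$ be the ring of integers of a number field. Its $K$-groups are countable, so its algebraic $K$-theory has only one smooth extension with integration. By Borel's theorem $K_n(\mathcal O)$ is torsion for even $n>0$. Hence the isomorphisms are unique precisely if $K_1(\mathcal O)=\mathcal O^\times$ is finite, that is, if the field is $\Q$ or imaginary quadratic.

\begin{theorem}[Thm.~\ref{thm:flat}]\label{D}
For every smooth extension with integration of every spectrum, there is exactly one natural isomorphism from $\hat E^*_\fl:=\ker(R)$ to $E\R/\Z^{*-1}$ which is compatible with $a$, $I$ and $\int$.
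\end{theorem}

Such an identification was known under hypotheses on the coefficients; see \cite[Thms.~5.5 and 7.12]{BS} and \cite{BSc}. A uniqueness statement for $K$-theory is proved in \cite{Hu}.

\begin{theorem}[Prop.~\ref{prop:multint}, Thm.~\ref{thm:mult}]\label{E}
Every multiplicative smooth extension admits an integration. If $V^{k+l-1}=0$ whenever $V^k\ne0$ and $V^l\ne0$, then there is exactly one multiplicative isomorphism between any two multiplicative smooth extensions.
\end{theorem}

Products are not unique in general, even for rationally sparse theories (Example~\ref{ex:prod}), and we do not classify them.

In \cite{BS} the isomorphism is constructed in each even degree separately, on manifolds approximating a classifying space, and rational evenness forces it to be additive. We treat all degrees at once. The difference of two smooth extensions is homotopy invariant, and the integration turns it into an additive functor on a category of spectra. It follows that smooth extensions with integration are classified by an $\Ext^1$-group of such functors (Theorem~\ref{thm:class}). On compact manifolds this group vanishes by a result of Neeman \cite{Ne} and Christensen--Strickland \cite{CS} from the theory of phantom maps. The idea of viewing uniqueness as an extension problem for functors on manifolds appears in \cite{Ma}.

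\section{From manifolds to spectra}

Let $\cW$ be the category of finite CW-complexes if $\cM$ consists of the compact manifolds, and the category of countable finite-dimensional CW-complexes otherwise. A \emph{homotopy functor} is a contravariant functor to graded abelian groups which takes the same value on homotopic maps.

Every manifold in $\cM$ can be triangulated by a complex in $\cW$. Conversely, a complex in $\cW$ is homotopy equivalent to a closed polyhedron in some $\R^n$, which is compact in the finite case. Passing to a regular neighbourhood, we see that it is homotopy equivalent to a manifold in $\cM$. By smooth approximation the homotopy categories of $\cM$ and $\cW$ are equivalent. We therefore extend homotopy functors and their natural transformations from $\cM$ to $\cW$ without comment.

\begin{lem}\label{lem:htpy}
Let $0\to G'\to G\to G''\to0$ be an exact sequence of contravariant functors on $\cM$. If $G'$ and $G''$ are homotopy functors, then so is $G$.
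\end{lem}

\begin{proof}
Let $f_0,f_1\colon M\to M'$ be homotopic. Running a smooth homotopy forwards and then backwards gives a smooth map $H\colon S^1\times M\to M'$ which is homotopic to $f_0p$ and restricts to $f_0$ and $f_1$ over two points of $S^1$. For $g\in G(M')$ the element $H^*g-p^*f_0^*g$ lies in $G'(S^1\times M)$. So its restrictions over these two points agree. They are $0$ and $f_1^*g-f_0^*g$.
\end{proof}

For a homotopy functor $G$ and a pointed complex $X$ put $\tilde G(X):=\ker(G(X)\to G(\pt))$. We write $q$ for the quotient maps $S^1\times X\to\Sigma X$ and, for unpointed $Z$, $S^1\times Z\to\Sigma Z_+$.

\begin{defn}
Let $G$ be a homotopy functor with a natural homomorphism $\int\colon G^{*+1}(S^1\times Z)\to G^*(Z)$ such that $\int p^*=0$. We call $G$ \textbf{stable} if the following maps are isomorphisms for all $Z$ and all pointed $X,Y$ in $\cW$:
\begin{enumerate}
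\item[S.1] the restriction $\tilde G(Z_+)\to G(Z)$,
\item[S.2] the restriction $\tilde G(X\vee Y)\to\tilde G(X)\oplus\tilde G(Y)$,
\item[S.3] $p^*+q^*\colon G(Z)\oplus\tilde G(\Sigma Z_+)\to G(S^1\times Z)$,
\item[S.4] $\int q^*\colon\tilde G^{*+1}(\Sigma X)\to\tilde G^*(X)$.
\end{enumerate}
Morphisms are natural homomorphisms which commute with $\int$.
\end{defn}

Cohomology theories are stable. All the groups in S.1--S.4 are exact functors of $G$. So kernels and cokernels of morphisms of stable functors are stable. By the five lemma, an extension of stable functors is stable if it carries a compatible $\int$ with $\int p^*=0$. In particular we have the stable functors
$$T^*:=H^{*-1}(-;V)/\im(\ch),\qquad N^*:=\ker\big(\ch\colon E^*\to H^*(-;V)\big).$$

Let $\cC$ be the full subcategory of the stable homotopy category whose objects are equivalent to some $\Sigma^n\Sigma^\infty X$, with $n\in\Z$ and $X\in\cW$ pointed. Since $X$ is finite-dimensional, the Freudenthal theorem gives
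\begin{equation}\label{eq:SW}
[\Sigma^n\Sigma^\infty X,\Sigma^m\Sigma^\infty Y]=\colim_r\,[\Sigma^{r+n}X,\Sigma^{r+m}Y].
\end{equation}
Hence $\cC$ is closed under cones. In the compact case it is the category of finite spectra. In the other case it consists of the CW-spectra with countably many cells whose dimensions are bounded above and below. Let $\cA$ be the abelian category of contravariant additive functors from $\cC$ to abelian groups. The functors $[-,X]$ with $X\in\cC$ are projective generators of $\cA$.

\begin{prop}\label{prop:stable}
There is an exact equivalence between the category of stable functors and $\cA$. It takes the cohomology theory represented by $\bY$ to $[-,\bY]$.
\end{prop}

\begin{proof}
Let $G$ be stable. Put $\mathcal G(\Sigma^n\Sigma^\infty X):=\tilde G^{-n}(X)$, and identify this group with $\tilde G^r(\Sigma^{r+n}X)$ for $r\ge-n$ by S.4. A map $\Sigma^{r+n}X\to\Sigma^{r+m}Y$ then induces a homomorphism of the corresponding groups. By naturality of S.4, its suspension induces the same homomorphism. So \eqref{eq:SW} makes $\mathcal G$ a functor on $\cC$. It preserves finite direct sums by S.2 and is therefore additive.

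Conversely, let $\mathcal G\in\cA$. Let $\theta\colon\Sigma^\infty S^1\to\Sigma^\infty S^1_+$ be the unique stable map with $q\theta=1$ and $p\theta=0$. Put $G^k(Z):=\mathcal G(\Sigma^{-k}\Sigma^\infty Z_+)$, and let $\int$ be pull-back along $\theta\wedge Z_+$. Then $\int p^*=0$, and S.1--S.4 follow from additivity and the usual stable splittings.

The two constructions are mutually inverse. Indeed, S.1 recovers $G$ from $\tilde G$. By S.3 and $\int p^*=0$, the integration is determined by the isomorphisms S.4, and a natural homomorphism commutes with $\int$ if and only if it commutes with these. Exactness and the last assertion are clear from the construction.
\end{proof}

Since $\nu\theta=-\theta$, every stable functor satisfies $\int\nu^*=-\int$.

We use the same letter for a stable functor and the corresponding object of $\cA$. Thus $E(X)=[X,\bE]$ for $X\in\cC$. Put $W_j:=\pi_{j+1}\bE\otimes\R=V^{-j-1}$. Maps into a rational spectrum are classified by their effect on homotopy groups. So $H^{*-1}(-;V)$ corresponds to the functor
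\begin{equation}\label{eq:J}
J(X):=[X,\Sigma^{-1}\bE\R]=\prod_j\Hom(\pi_jX,W_j).
\end{equation}
We have $T=J/L$, where $L(X)$ is the image of $[X,\Sigma^{-1}\bE]$. Likewise $N(X)$ consists of the maps $X\to\bE$ which vanish on rational homotopy.

\begin{lem}\label{lem:kill}
Every map $x\colon X\to\bE$ with $X\in\cC$ factors as $X\xrightarrow{f}X'\xrightarrow{x'}\bE$ with $X'\in\cC$, where $f$ is surjective and $x'$ is injective on rational homotopy. One can obtain $X'$ from $X$ by attaching cells of dimensions $j+1$ with $\pi_jX\otimes\Q\neq0$.
\end{lem}

\begin{proof}
Choose a homogeneous basis of the kernel of $x_*$ on $\pi_*X\otimes\Q=H_*(X;\Q)$. After multiplication by integers it consists of elements of $\pi_*X$ annihilated by $x_*$. They define a map $w$ from a wedge of spheres to $X$ with $xw=0$. This wedge belongs to $\cC$. Let $X'$ be the cone of $w$.
\end{proof}

\section{The difference of two extensions}

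Let $\hat E$ and $\hat E'$ be smooth extensions with integration. Their \textbf{difference} $D=D(\hat E,\hat E')$ is the functor
$$D(M):=\frac{\{(\hat x,\hat x')\in\hat E(M)\times\hat E'(M)\ :\ I\hat x=I'\hat x',\ R\hat x=R'\hat x'\}}{\{(a(\alpha),a'(\alpha))\ :\ \alpha\in\Omega(M,V)\}},$$
with the componentwise integration. Define $\kappa\colon D\to E$ by $\kappa[\hat x,\hat x']:=I\hat x$. Define $\iota\colon T\to D$ by $\iota[\omega]:=[0,a'(\omega)]$ for closed $\omega$. Both maps commute with $\int$.

\begin{lem}
The sequence $0\to T\xrightarrow{\iota}D\xrightarrow{\kappa}E\to0$ is exact, and $D$ is stable.
\end{lem}

\begin{proof}
Let $\hat x$ and $\hat x'$ be lifts of $x\in E(M)$. Then $R\hat x-R'\hat x'=d\alpha$ for some $\alpha$, and $\kappa[\hat x,\hat x'+a'(\alpha)]=x$. An element of $\ker\kappa$ has the form $[a(\alpha),a'(\alpha')]$ with $d\alpha=d\alpha'$, so it equals $\iota[\alpha'-\alpha]$. The map $\iota$ is injective because $\ker a=\im(\ch)=\ker a'$. By Lemma~\ref{lem:htpy}, $D$ is a homotopy functor. It is then stable, being an extension of stable functors.
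\end{proof}

\begin{lem}\label{lem:section}
Let $G\subseteq E$ be a stable subfunctor. The formula
\begin{equation}\label{eq:sPhi}
s(I\hat x)=[\hat x,\Phi\hat x]
\end{equation}
gives a bijection between the morphisms $s\colon G\to D$ in $\cA$ for which $\kappa s$ is the inclusion, and the natural isomorphisms $\Phi\colon I^{-1}(G)\to I'^{-1}(G)$ which commute with $R$, $I$, $a$ and $\int$.
\end{lem}

\begin{proof}
Let $\delta\in D(M)$, and let $\hat x$ satisfy $I\hat x=\kappa\delta$. Then $\delta=[\hat x,\hat x']$ for exactly one $\hat x'$. Existence follows from $\ker I=\im a$, and uniqueness from $\ker a=\ker a'$. Thus $s$ determines a map $\Phi$ which commutes with $R$ and $I$. By the uniqueness just noted, $\Phi$ is additive and natural, commutes with $\int$, and satisfies $\Phi a=a'$. The five lemma shows that it is bijective. Conversely, given $\Phi$, the homomorphism $\hat x\mapsto[\hat x,\Phi\hat x]$ vanishes on $\im a$ and so defines $s$.
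\end{proof}

\begin{theorem}\label{thm:class}
Fix a smooth extension $\hat E$ with integration. Then $\hat E'\mapsto D(\hat E,\hat E')$ is a bijection from the set of isomorphism classes of smooth extensions with integration to $\Ext^1_\cA(E,T)$. The automorphisms of $\hat E$ are the maps $1+a\phi I$ with $\phi\in\Hom_\cA(E,T)$.
\end{theorem}

\begin{proof}
Given an exact sequence $0\to T\xrightarrow{\iota}D\xrightarrow{\kappa}E\to0$ of stable functors, put
$$\hat E_D(M):=\frac{\{(\hat x,\delta)\in\hat E(M)\times D(M)\ :\ I\hat x=\kappa\delta\}}{\{(a(\tau),-\iota\tau)\ :\ \tau\in T(M)\}}.$$
Define $R_D$ and $I_D$ through the first component, put $a_D(\alpha):=[a(\alpha),0]$, and integrate componentwise. The map $I_D$ is onto. Its kernel consists of the classes $[a(\alpha),\iota\tau]=[a(\alpha)+a(\tau),0]$. Since $\iota$ is injective we have $\ker a_D=\ker a$. The other axioms are inherited from $\hat E$ and $D$, so $\hat E_D$ is a smooth extension with integration.

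There are well-defined maps
$$D\to D(\hat E,\hat E_D),\quad\delta\mapsto[\hat x,[\hat x,\delta]],\qquad\quad\hat E_{D(\hat E,\hat E')}\to\hat E',\quad[\hat x,[\hat x,\hat x']]\mapsto\hat x',$$
where in the first formula $\hat x$ is any lift of $\kappa\delta$. They commute with all structure maps, and so they are isomorphisms by the five lemma. Hence the two constructions are inverse on isomorphism classes.

The last assertion is Lemma~\ref{lem:section} for $\hat E'=\hat E$, since two sections of $\kappa$ differ by a morphism $E\to T$.
\end{proof}

\section{The isomorphism $\Phi$}

We now show that $\Ext^1_\cA(E,T)$ vanishes in the situations of Theorem~\ref{A}.

\begin{lem}\label{lem:inj}
The functor $J$ is injective in $\cA$. Consequently $\Ext^1_\cA(E,T)\cong\Ext^2_\cA(E,L)$.
\end{lem}

\begin{proof}
For $G\in\cA$, evaluation at the identity of the sphere $S^j$ gives an isomorphism
$$\Hom_\cA\big(G,\Hom(\pi_j(-),W_j)\big)\cong\Hom(G(S^j),W_j).$$
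Its inverse sends $\lambda$ to the transformation $g\mapsto(\gamma\mapsto\lambda(\gamma^*g))$. The right-hand side is exact in $G$ because $W_j$ is divisible. So by \eqref{eq:J}, $J$ is a product of injectives. Now apply the long exact sequence of $0\to L\to J\to T\to0$.
\end{proof}

\begin{prop}\label{prop:pd}
Suppose that $\cM$ consists of the compact manifolds, or that all $E^m$ are countable. Then $E$ has projective dimension at most one in $\cA$, and $\Ext^1_\cA(E,T)=0$.
\end{prop}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:inj}. In the compact case the first assertion is the following theorem of Neeman \cite[\S\S4--5]{Ne} and Christensen--Strickland \cite{CS}: for every spectrum $\bY$, the functor $[-,\bY]$ has projective dimension at most one in the category of contravariant additive functors from finite spectra to abelian groups.

Now let $\cM$ consist of all manifolds. Represent $E$ by an $\Omega$-spectrum of countable CW-complexes $\bE_n$ with cellular structure maps. This is possible because all homotopy groups are countable. Let $Z_n$ be the $2n$-skeleton of $\bE_n$, and put $X_n:=\Sigma^{-n}\Sigma^\infty Z_n\in\cC$. The structure maps send $\Sigma Z_n$ to $Z_{n+1}$, so we obtain a sequence $X_0\to X_1\to\cdots$ over $\bE$. Let $X=\Sigma^m\Sigma^\infty Y$ with $Y\in\cW$. By \eqref{eq:SW} and cofinality of the diagonal,
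$$\colim_n\,[X,X_n]=\colim_{n\le r}\,[\Sigma^{r+m}Y,\Sigma^{r-n}Z_n]=\colim_n\,[\Sigma^{n+m}Y,Z_n].$$
If $n>m+\dim Y$, cellular approximation gives $[\Sigma^{n+m}Y,Z_n]=[\Sigma^{n+m}Y,\bE_n]=[X,\bE]$. Thus $E=\colim_n[-,X_n]$ in $\cA$, and the telescope sequence
$$0\to\bigoplus_n[-,X_n]\to\bigoplus_n[-,X_n]\to E\to0$$
is a projective resolution.
\end{proof}

In the next case we cannot exhaust $E$ by a sequence. We find instead a sequence which suffices as far as $T$ is concerned.

\begin{prop}\label{prop:rank}
Suppose that $\cM$ consists of all manifolds and that all $\Lambda^m$ are countable. Then $\Ext^1_\cA(E,T)=0$.
\end{prop}

\begin{proof}
The hypothesis implies that $\pi_j\bE$ has finite rank whenever $W_j\neq0$. Call $X\in\cC$ \emph{$n$-bounded} if it has a model with cells in dimensions $|j|\le n+1$, and $\pi_jX\otimes\Q=0$ for $|j|>n$. Countable wedges of $n$-bounded spectra are $n$-bounded. Call $x\colon X\to\bE$ \emph{$n$-good} if $X$ is $n$-bounded, and on rational homotopy $x$ is injective in all degrees and surjective in the degrees $|j|\le n$ with $W_j\ne0$. By adding finitely many spheres and applying Lemma~\ref{lem:kill} we get:
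\begin{itemize}
\item[$(*)$] Every map from an $n$-bounded spectrum to $\bE$ factors through an $n$-good map.
\end{itemize}

An $n$-good map $x$ identifies $J(X)$ with $J_n:=\prod_{|j|\le n}\Hom(\pi_j\bE,W_j)$. It identifies $L(X)$ with a subgroup $L_x$ of the countable group $\prod_{|j|\le n}\Lambda^{-j}$. If $x$ factors through an $n$-good map $x'$, then $L_{x'}\subseteq L_x$. The intersection of all the $L_x$ is already the intersection of countably many of them. Applying $(*)$ to the corresponding wedge, we find an $n$-good map $x_n\colon X_n\to\bE$ for which $L_{x_n}$ is this intersection. It has the following property:
\begin{itemize}
\item[$(**)$] If $x'\colon X'\to\bE$ is $n$-good and $x_n=x'g$, then $g^*\colon T(X')\to T(X_n)$ is bijective.
\end{itemize}
By $(*)$ we can arrange inductively that $x_{n-1}$ factors through $x_n$. Let $b_{nl}\colon X_n\to X_l$ denote the resulting maps for $n\le l$. They are surjective on $T$, because $J_l\to J_n$ is surjective.

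Now let $0\to T\to D\xrightarrow{\kappa}E\to0$ be an extension. By this surjectivity we can choose lifts $\delta_n\in D(X_n)$ of $x_n$ with $b_{nl}^*\delta_l=\delta_n$. Call $\delta'\in D(X')$ \emph{distinguished} if, for some $n$, the map $\kappa\delta'$ is $n$-good and $g^*\delta'=\delta_n$ for some $g\colon X_n\to X'$. By $(**)$, each pair $(x',g)$ as there gives exactly one such lift $\delta'$ of $x'$. Let $S(X)\subseteq D(X)$ be the set of pull-backs of distinguished elements. Applying $(*)$ to $X\vee X_n$ for large $n$ shows that $\kappa\colon S(X)\to E(X)$ is onto.

We claim that $S(X)$ is a subgroup on which $\kappa$ is injective. Let $\delta'$ and $\delta''$ be distinguished, by means of $g'\colon X_n\to X'$ and $g''\colon X_m\to X''$. Write $x'=\kappa\delta'$ and $x''=\kappa\delta''$. Let $f'\colon X\to X'$ and $f''\colon X\to X''$ satisfy $x'f'=x''f''$. Consider the map
$$X\vee X_n\vee X_m\to X'\vee X''\vee X_l$$
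with components $(f',-f'',0)$, $(g',0,-b_{nl})$ and $(0,g'',-b_{ml})$. For large $l$ its cone is $l$-bounded, and $(x',x'',x_l)$ extends over the cone. By $(*)$ we obtain an $l$-good map $y\colon Y\to\bE$ and maps $u',u'',u$ from $X',X'',X_l$ to $Y$ over $\bE$ with
$$u'f'=u''f'',\qquad u'g'=ub_{nl},\qquad u''g''=ub_{ml}.$$
Let $\delta$ be the lift of $y$ with $u^*\delta=\delta_l$. Then $g'^*u'^*\delta=\delta_n$, so $u'^*\delta=\delta'$ by $(**)$. Similarly $u''^*\delta=\delta''$. Hence $f'^*\delta'=f''^*\delta''$, which proves injectivity. The case $X=0$ shows that any two distinguished elements are pulled back from a common one. Since $D$ is additive, $S(X)$ is a subgroup.

Thus $S$ is a subfunctor of $D$ which maps isomorphically to $E$, and the extension splits.
\end{proof}

\begin{theorem}\label{thm:iso}
Suppose that $\cM$ consists of the compact manifolds, or that all $E^m$ are countable, or that all $\Lambda^m$ are countable. Then any two smooth extensions of $E$ with integration are isomorphic.
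\end{theorem}

\begin{proof}
Their difference splits by Proposition~\ref{prop:pd} or~\ref{prop:rank}. Apply Lemma~\ref{lem:section} with $G=E$.
\end{proof}

These splittings involve choices. The next lemma produces canonical ones.

\begin{lem}\label{lem:canon}
Let $G\subseteq E$ be a subfunctor in $\cA$. Suppose that every $x\in G(X)$ can be written as $x'f$, where $f\colon X\to X'$, $x'\in G(X')$ and $T(X')=0$. Then $\Hom_\cA(G,T)=0$, and every extension $0\to T\to D\to E\to0$ has exactly one section over $G$.
\end{lem}

\begin{proof}
For $\phi\colon G\to T$ we have $\phi(x)=f^*\phi(x')=0$. This proves the first assertion and the uniqueness of the section.

Since $T(X')=0$, the class $x'$ has a unique lift $\delta'\in D(X')$. We want to put $s(x):=f^*\delta'$. Suppose first that $x'f=0$. Then $x'=yg$, where $g\colon X'\to C$ is the map to the cone of $f$ and $y\in E(C)$. Choose a lift $\delta\in D(C)$ of $y$. By uniqueness $\delta'=g^*\delta$, and so $f^*\delta'=(gf)^*\delta=0$.

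Given two factorizations $x=x_1'f_1=x_2'f_2$, apply this to $(f_1,-f_2)\colon X\to X_1'\vee X_2'$. It follows that $s$ is well defined. It is clearly natural. It is additive because $x_1'f_1+x_2'f_2$ factors through $(f_1,f_2)\colon X\to X_1'\vee X_2'$.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $E$ is rationally sparse, then there is exactly one isomorphism between any two smooth extensions with integration. Otherwise every smooth extension with integration has uncountably many automorphisms.
\end{theorem}

\begin{proof}
Let $E$ be rationally sparse, and factor $x\colon X\to\bE$ as in Lemma~\ref{lem:kill}. If $\pi_jX'\otimes\Q\ne0$, then $\pi_j\bE$ is not torsion, and so $W_j=0$. Hence $J(X')=0$ and $T(X')=0$. Now apply Lemmas~\ref{lem:canon} and~\ref{lem:section} with $G=E$.

Otherwise there are elements $x\in\pi_j\bE$ and $y\in\pi_{j+1}\bE$ of infinite order. Choose a homomorphism $\psi\colon\pi_j\bE\to W_j$ with $\psi(x)=y\otimes1$. For $\lambda\in\R$ define $\phi_\lambda\colon E\to T$ by sending $z\colon X\to\bE$ to the class of $\lambda\psi\circ z_*\in\Hom(\pi_jX,W_j)$. Then $\phi_\lambda(x)$ is the class of $y\otimes\lambda$ in $T(S^j)=W_j/\im(\pi_{j+1}\bE)$. So $\phi_\lambda\ne\phi_\mu$ whenever $\lambda-\mu$ is irrational, and Theorem~\ref{thm:class} gives uncountably many automorphisms.
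\end{proof}

\section{Products}

In \cite[\S4]{BS} an integration on a multiplicative extension is constructed from a lift of the generator of $\tilde E^1(S^1)$ which changes sign under $\nu$. An obstruction class to finding such a lift is defined there. The next lemma shows that this class always vanishes.

\begin{lem}\label{lem:sign}
Let $\hat E$ be any smooth extension. Let $\hat x\in\hat E(S^1\times M)$ satisfy $i^*\hat x=0$ and $R(\hat x)=p^*\omega\wedge dt$ for some $\omega$. Then $\nu^*\hat x=-\hat x$.
\end{lem}

\begin{proof}
The axioms give an exact sequence
\begin{equation}\label{eq:flat}
0\to T\xrightarrow{a}\hat E_\fl\xrightarrow{I}N\to0.
\end{equation}
So $\hat E_\fl$ is a homotopy functor and extends to $\cW$. The map $(S^1\sqcup S^1)_+\to(S^1\vee S^1)_+$ has a stable section. Hence the restriction
$$G((S^1\vee S^1)\times M)\to G(S^1\times M)\oplus G(S^1\times M)$$
is injective for the stable functors $G=T$ and $G=N$. It is therefore injective for $G=\hat E_\fl$.

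Let $\mu,\pr_1,\pr_2\colon S^1\times S^1\times M\to S^1\times M$ be induced by the addition and the two projections. The class $\hat y:=\mu^*\hat x-\pr_1^*\hat x-\pr_2^*\hat x$ is flat and vanishes over both axes. So it vanishes on $(S^1\vee S^1)\times M$. The loop $t\mapsto(t,-t)$ in the torus can be deformed into $S^1\vee S^1$. The pull-back of $\hat y$ along this loop is therefore zero, and it equals $-\hat x-\nu^*\hat x$.
\end{proof}

\begin{cor}\label{cor:sign}
In Definition~\ref{def:int}, the third condition follows from the first two.
\end{cor}

\begin{proof}
The map $\int\circ\,(1+\nu^*)$ vanishes on $\im(p^*)$, on $\im(a)$, and on the classes of Lemma~\ref{lem:sign}. It suffices to show that these generate $\hat E(S^1\times M)$. Modulo $\im(p^*)$, a class $\hat z$ satisfies $i^*\hat z=0$. Then $R(\hat z)=p^*\omega\wedge dt+d\alpha$ for some forms $\omega$ and $\alpha$, and $i^*\alpha$ is closed. Replacing $\alpha$ by $\alpha-p^*i^*\alpha$, we may assume $i^*\alpha=0$. Now Lemma~\ref{lem:sign} applies to $\hat z-a(\alpha)$.
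\end{proof}

For the rest of this section $E$ is multiplicative. Let $e\in\tilde E^1(S^1)$ be the suspension of the unit, and write $y\times e:=p^*y\cup e$ on $S^1\times M$. With our signs $\int y\times e=y$ and $\ch(e)=[dt]$.

\begin{prop}\label{prop:multint}
Every multiplicative smooth extension admits an integration.
\end{prop}

\begin{proof}
We use the formula of \cite[Prop.~4.2]{BS}. Choose a lift $\hat e$ of $e$ with $R(\hat e)=dt$. After subtracting $p^*i^*\hat e$ we have $i^*\hat e=0$. Every class on $S^1\times M$ can be written as $\hat x=p^*\hat u+\hat y\times\hat e+a(\rho)$, and we put
$$\int\hat x:=\hat y+a\Big(\int\rho\Big).$$
Suppose that $\hat x=0$. Applying $I$ gives $\hat u=a(\beta)$ and $\hat y=a(\gamma)$ for some forms $\beta,\gamma$. Then $p^*\beta+p^*\gamma\wedge dt+\rho$ represents a class in $\im(\ch)$. So does its integral $\gamma+\int\rho$, and hence $\hat y+a(\int\rho)=0$. Thus $\int$ is a well-defined natural homomorphism. It satisfies the first two conditions of Definition~\ref{def:int} by construction, and the third by Corollary~\ref{cor:sign}.
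\end{proof}

In particular, Theorems~\ref{A} and~\ref{D} apply to all multiplicative extensions.

\begin{theorem}\label{thm:mult}
Suppose that $V^{k+l-1}=0$ whenever $V^k\neq0$ and $V^l\neq0$. Then there is exactly one multiplicative isomorphism between any two multiplicative smooth extensions $\hat E$ and $\hat E'$.
\end{theorem}

\begin{proof}
If $V\ne0$ then $V^0\ne0$. So $E$ is rationally sparse and $V^{-1}=0$. Two choices of $\hat e$ differ by an element of $\tilde T^1(S^1)=V^{-1}/\im(E^{-1})=0$. A multiplicative isomorphism therefore maps $\hat e$ to $\hat e'$, and so commutes with the integrations just constructed. It remains to show that the unique isomorphism $\Phi$ of Theorem~\ref{thm:rigid} is multiplicative.

The pairs $(a(\alpha),a'(\alpha))$ form an ideal in the ring of pairs defining $D$. So $D$ takes values in graded commutative rings. By \eqref{eq:sPhi}, $\Phi$ is multiplicative if the section $s\colon E\to D$ is. For $x\in E^k(X)$ and $y\in E^l(Y)$, with $X,Y\in\cW$, we must thus show that
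$$\Delta(x,y):=s(x\times y)-s(x)\times s(y)\in T^{k+l}(X\times Y)$$
vanishes.

Put $\epsilon:=[\hat e,\hat e']\in\tilde D^1(S^1)$, so that $\int\delta\times\epsilon=\delta$ for all $\delta$. The classes $s(x\times e)$ and $s(x)\times\epsilon$ lie in $\ker(i^*)$ and have the same integral, so they are equal. Hence, up to sign and the order of the factors,
$$\Delta(x\times e^{\times r},y\times e^{\times r})=\Delta(x,y)\times\epsilon^{\times2r}.$$
As multiplication by $\epsilon$ is injective, it is enough to show that the left-hand side vanishes for some $r$.

By Lemma~\ref{lem:kill} and \eqref{eq:SW}, for large $r$ the class $x\times e^{\times r}$ is a pull-back of some $x'\in\tilde E^{k+r}(P)$, where $P\in\cW$ is pointed and $\tilde H_m(P;\Q)\ne0$ implies $V^{k+r-m}\ne0$. Choose $y'\in\tilde E^{l+r}(Q)$ for $y$ in the same way. The class $\Delta(x',y')$ vanishes on both axes of $P\times Q$, so it comes from $\tilde T^{k+l+2r}(P\wedge Q)$. This group is a quotient of
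$$\prod_{m,n}\Hom\big(\tilde H_m(P;\Q)\otimes\tilde H_n(Q;\Q),\,V^{(k+r-m)+(l+r-n)-1}\big),$$
which is zero by hypothesis. Naturality of $\Delta$ completes the proof.
\end{proof}

\begin{ex}\label{ex:prod}
Let $\Gamma=\Z\oplus\Z u\oplus\Z v$ be the graded ring with $|u|=-2$, $|v|=-5$ and $u^2=uv=v^2=0$. The theory $E=H\Z\otimes\Gamma$ is rationally sparse. Tensoring the Cheeger--Simons ring with $\Gamma$ gives a multiplicative extension $\hat E$. Write $R(\hat x)=x_1+x_uu+x_vv$ with closed real forms $x_1,x_u,x_v$. For $\lambda\in\R$ put
$$\hat x*_\lambda\hat y:=\hat x\cup\hat y+a(\lambda v\,x_uy_u).$$
This product is graded commutative and unital. Both bracketings of a triple product equal
$$\hat x\cup\hat y\cup\hat z+a\big(\lambda v(x_1y_uz_u+x_uy_1z_u+x_uy_uz_1)\big).$$
The extra term in $*_\lambda$ is killed by $R$ and $I$. It vanishes for $\hat x\in\im(a)$, since $x_uy_u$ is then exact. So each $*_\lambda$ defines a multiplicative extension. We have $\hat E^{-2}(\pt)=\Z u$ and $u*_\lambda u=a(\lambda v)\in\hat E^{-4}(\pt)\cong\R/\Z$. Isomorphisms of smooth extensions fix both groups elementwise. Different values of $\lambda$ modulo $\Z$ therefore give non-isomorphic multiplicative extensions.
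\end{ex}

\section{Flat classes}

Let $\bF=\Sigma^{-1}\bE\R/\Z$ be the fibre of $\bE\to\bE\R$, so that $F^*=E\R/\Z^{*-1}$. The long exact sequence of this fibration gives an exact sequence of stable functors
\begin{equation}\label{eq:RZ}
0\to T\xrightarrow{\alpha}F\xrightarrow{\beta}N\to0.
\end{equation}
The sign of the connecting map $\alpha$ is a matter of convention, and we take the one which occurs in the following model. The model is due to Hopkins and Singer \cite{HS}; see also \cite{Bu} and \cite[\S2]{BG}. We recall it because we need to know its integration on flat classes.

\begin{prop}\label{prop:HS}
Every spectrum has a smooth extension $\hat E_0$ with integration for which the sequences \eqref{eq:flat} and \eqref{eq:RZ} are isomorphic, compatibly with $\int$.
\end{prop}

\begin{proof}
We work with sheaves of spectra on all manifolds. Let $H$ be the Eilenberg--MacLane functor on chain complexes, and let $\bY^M$ denote the function spectrum. Using the de Rham equivalence $H\Omega(M,V)\simeq\bE\R^M$, form the homotopy pull-back
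$$\Diff^k(M):=\bE^M\times_{\bE\R^M}H\Omega^{\ge k}(M,V).$$
The groups $\hat E_0^k:=\pi_{-k}\Diff^k$ form a smooth extension \cite[\S2]{BG}. Here $I$ and $R$ come from the two projections, and $a$ comes from the fibre $\Sigma^{-1}H(\Omega/\Omega^{\ge k})$ of the first. The fibre of the second projection is $\bF^M$. Since $H^{k-1}(\Omega^{\ge k}(M,V))=0$, this identifies $\hat E_{0,\fl}^k$ with $F^k$, and \eqref{eq:flat} with \eqref{eq:RZ}.

Integration of forms gives compatible maps
$$H\Omega^{\ge k+1}(S^1\times M,V)\to\Sigma^{-1}H\Omega^{\ge k}(M,V),\qquad H\Omega(S^1\times M,V)\to\Sigma^{-1}H\Omega(M,V).$$
Restriction along the stable map $\theta$ of Proposition~\ref{prop:stable} gives $\bY^{S^1\times M}\to\Sigma^{-1}\bY^M$, naturally in $\bY$. For $\bY=\bE\R$ we now have two maps between the same homotopy invariant sheaves. With our sign conventions they agree on homotopy groups. At $M=\pt$ they are maps of rational spectra, so they are homotopic there. Evaluation at the point is an equivalence from homotopy invariant sheaves to spectra \cite[Prop.~2.6]{BNV}. So they are homotopic as maps of sheaves.

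A choice of homotopy completes a map of the pull-back diagrams and yields $\Diff^{k+1}(S^1\times M)\to\Sigma^{-1}\Diff^k(M)$. The induced map $\int'$ on $\pi_{-k-1}$ commutes with $R$, $I$ and $a$. No sign occurs for $a$, because $Ra=d$ and $d$ commutes with $\int$. On the fibres of the second projections our map is restriction along $\theta$, so on flat classes $\int'$ is the integration of $F$. The map $\int:=\int'\circ\,(1-p^*i^*)$ has the same properties and satisfies $\int p^*=0$. It is an integration by Corollary~\ref{cor:sign}.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $\hat E$ be a smooth extension with integration of an arbitrary spectrum. There is exactly one natural isomorphism $\Phi_\fl\colon\hat E^*_\fl\to E\R/\Z^{*-1}$ which commutes with $\int$ and satisfies $\Phi_\fl\,a=\alpha$ and $\beta\,\Phi_\fl=I$.
\end{theorem}

\begin{proof}
Factor $x\in N(X)$ as in Lemma~\ref{lem:kill}. Since $x$ vanishes on rational homotopy, $X'$ is rationally trivial. So $x'\in N(X')$ and $T(X')=0$, and Lemma~\ref{lem:canon} applies to $G=N$. It gives a section of $D(\hat E,\hat E_0)$ over $N$. By Lemma~\ref{lem:section} we get an isomorphism $I^{-1}(N)\to I_0^{-1}(N)$ which commutes with all structure maps. Its restriction to the kernels of the curvature maps is the required $\Phi_\fl$.

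Two such isomorphisms differ by a morphism of stable functors $N\to T$. This is zero by Lemma~\ref{lem:canon}.
\end{proof}

\section{Exotic extensions on non-compact manifolds}

In this section $\cM$ is the category of all manifolds. The algebraic analogue of the theorem quoted in Proposition~\ref{prop:pd} is known to fail when finitely generated abelian groups are replaced by countable ones \cite{BrG,BaS}. We show that a failure of this kind is detected by $T$.

We use the following classical fact from the construction of Aronszajn trees \cite[proof of Thm.~II.5.9]{Ku}. It needs no axioms beyond ZFC.
\begin{quote}
There are injective maps $c_\alpha\colon\alpha\to\N$, for $\alpha<\omega_1$, such that for $\alpha\le\beta$ the maps $c_\alpha$ and $c_\beta|_\alpha$ differ in only finitely many places.
\end{quote}
Such families are the standard witnesses for the non-vanishing of derived limits over $\omega_1$, which goes back to Mitchell \cite{Mi}; see \cite{BL}.

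Fix a prime $\ell$. As $\Q_\ell$ is uncountable, it contains a strictly increasing chain $(k_\alpha)_{\alpha<\omega_1}$ of countable subfields. Put
$$A_\alpha:=k_\alpha\cap\Z_\ell,\qquad A:=\bigcup_{\alpha<\omega_1}A_\alpha,\qquad B:=\bigoplus_{\xi<\omega_1}A_\xi.$$
The groups $A$ and $B$ are torsion-free and have cardinality $\aleph_1$.

\begin{lem}\label{lem:nohom}
If $\xi<\alpha$, then $\Hom(A_\alpha,A_\xi)=0$.
\end{lem}

\begin{proof}
We have $A_\alpha=\Z+\ell^nA_\alpha$ for all $n$. So a homomorphism $\phi\colon A_\alpha\to A_\xi$ satisfies $\phi(x)\equiv x\phi(1)$ modulo $\ell^n\Z_\ell$ for all $n$, and hence $\phi(x)=x\phi(1)$. If $\phi(1)\ne0$, this gives $A_\alpha\subseteq k_\xi$. Then $k_\alpha=A_\alpha[1/\ell]\subseteq k_\xi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exotic}
For $\bE=HA\vee\Sigma HB$ the group $\Ext^1_\cA(E,T)$ has an element of infinite order. Consequently $E$ has infinitely many pairwise non-isomorphic smooth extensions with integration on the category of all manifolds.
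\end{theorem}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{prop:HS} and Theorem~\ref{thm:class}. The functors $E$ and $T$ have the direct summands
$$U(X):=[X,HA],\qquad T'(X):=\Hom(H_0X,B\otimes\R)/\Hom(H_0X,B).$$
It suffices to find an element of infinite order in $\Ext^1_\cA(U,T')$.

We first construct an extension. For each $\xi$ choose a homomorphism
$$r_\xi\colon A\to A_\xi\otimes\R\subseteq B\otimes\R$$
which extends the inclusion of $A_\xi$. This is possible because $A_\xi\otimes\R$ is divisible. For $\alpha\le\beta$ define the finite sum
$$\psi_{\alpha\beta}:=\sum_{\xi<\alpha}\big(c_\beta(\xi)-c_\alpha(\xi)\big)\,r_\xi.$$
For $\alpha\le\beta\le\gamma$ we have
\begin{equation}\label{eq:cocycle}
\psi_{\alpha\beta}+\psi_{\beta\gamma}-\psi_{\alpha\gamma}=\sum_{\alpha\le\xi<\beta}\big(c_\gamma(\xi)-c_\beta(\xi)\big)\,r_\xi.
\end{equation}
The right-hand side maps $A_\alpha$ into $B$, since $A_\alpha\subseteq A_\xi$ for $\xi\ge\alpha$.

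Let $U_\alpha(X)\subseteq U(X)$ consist of the classes $x$ for which $x_*\colon H_0X\to A$ has image in $A_\alpha$. The group $H_0X$ is countable for $X\in\cC$, so $U=\bigcup_\alpha U_\alpha$. Fix an integer $n$. By \eqref{eq:cocycle} the maps
$$T'\oplus U_\alpha\to T'\oplus U_\beta,\qquad(\tau,x)\mapsto\big(\tau+n[\psi_{\alpha\beta}\circ x_*],\,x\big),$$
form a direct system of monomorphisms in $\cA$. Its colimit $D_n$ is an extension of $U$ by $T'$, in which the preimage of $U_\alpha$ is $T'\oplus U_\alpha$. The class of $D_n$ is $n$ times that of $D_1$.

Suppose that $n\ne0$ and that $D_n$ has a section $s$. Let $X_\alpha\in\cC$ be a Moore spectrum of the countable group $A_\alpha$. Let $x_\alpha\in U(X_\alpha)=\Hom(A_\alpha,A)$ be the inclusion. Write
$$s(x_\alpha)=([g_\alpha],x_\alpha)\in T'(X_\alpha)\oplus U_\alpha(X_\alpha),\qquad g_\alpha\colon A_\alpha\to B\otimes\R.$$
For $\alpha\le\beta$ there is a map $X_\alpha\to X_\beta$ which induces the inclusion on $H_0$. It pulls $x_\beta$ back to $x_\alpha$. So by naturality of $s$, the homomorphism $g_\alpha+n\psi_{\alpha\beta}-g_\beta$ maps $A_\alpha$ into $B$. For $\xi<\alpha$ its $\xi$-component is zero by Lemma~\ref{lem:nohom}. Evaluating this component at $1\in A_\alpha$ gives
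$$n\,c_\alpha(\xi)-g_\alpha(1)_\xi=n\,c_\beta(\xi)-g_\beta(1)_\xi\quad\text{in }A_\xi\otimes\R,\qquad\xi<\alpha\le\beta.$$
Call this common value $w(\xi)$. Define $c\colon\omega_1\to\N$ by $c(\xi):=m$ if $w(\xi)=nm$ for some $m\in\N$, and $c(\xi):=0$ otherwise.

The element $g_\alpha(1)$ of $B\otimes\R=\bigoplus_\xi A_\xi\otimes\R$ has only finitely many non-zero components. Hence $c|_\alpha$ differs from $c_\alpha$ in only finitely many places, for every $\alpha$. But $c$ takes some value infinitely often, and it already does so below some $\alpha<\omega_1$. This contradicts the injectivity of $c_\alpha$.
\end{proof}

By Theorems~\ref{thm:iso} and~\ref{thm:flat}, all these extensions become isomorphic on compact manifolds, and they have the same flat theory on all manifolds.

\end{document}
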